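\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nh}{\mathfrak{n}_{1/2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
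\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Holomorphic discrete series in generalized Whittaker spaces]{A short proof of the multiplicity formula for holomorphic discrete series in generalized Whittaker spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple Hermitian Lie group, of tube type or not, let $N$ be the unipotent radical of its Siegel parabolic subgroup, and let $\omega$ be a Fock representation of $N$. We give a short proof that every holomorphic discrete series representation occurs in $L^2(G/N,\omega)$ with multiplicity the dimension of its lowest $K$-type. The square integrability of the Whittaker functions is deduced from that of one ordinary matrix coefficient, by a comparison near a single boundary point followed by a dilation. No integral is evaluated and no highest weight is examined.
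\end{abstract}

\maketitle

\section*{Introduction}

Let $G=\SU(1,1)$ act on the upper half plane. The holomorphic discrete series representation of weight $m$ is square integrable on $G$ because $y^{m-2}$ is integrable near $y=0$. Its Whittaker function is square integrable on $G/N$ because $\int_0^\infty e^{-2y}y^{m-2}\,dy$ is finite. The second fact follows from the first without knowing the exponent: a homogeneous measure which is finite near the origin has polynomial growth.

We show that this argument applies to all Hermitian groups and all lowest $K$-types. It gives a short proof of the main theorem of Frahm, \'Olafsson and {\O}rsted \cite[Theorem~B]{FOO24}, which we now state.

\subsection*{The multiplicity formula}

Let $G$ be a connected simple Hermitian Lie group which is a real form of a simply connected complex group $G_\C$, and let $K$ be a maximal compact subgroup. Let $P=MAN$ be the Siegel parabolic subgroup, so that $G/P$ is the Shilov boundary of $G/K$. The center $\fn_1$ of $\fn$ contains a symmetric cone $\Omega$. We fix a linear form $\xi$ on $\fn_1$ which is positive on $\overline\Omega\setminus\{0\}$, and denote by $(\omega,\cF)$ the irreducible unitary representation of $N$ with central character $\exp x\mapsto e^{-i\xi(x)}$.

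\begin{thmalph}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $(U_\pi,\cH_\pi)$ be a holomorphic discrete series representation of $G$ with highest weight space $(\pi,\cV_\pi)$. Then $U_\pi$ occurs discretely in $L^2(G/N,\omega)$ with multiplicity $\dim\cV_\pi$.
\end{thmalph}

\subsection*{The embeddings and their kernels}

As in \cite{FOO24}, the proof produces all the embeddings. For $\eta\in\cV_\pi$ we define in \eqref{eq:Psi} a function $\Psi_\eta:G\to\Hom(\cF,\cV_\pi)$. It is the product of an automorphy factor, an exponential, and a constant coefficient differential operator evaluated at a point.

\begin{thmalph}[see Theorem~\ref{thm:main}]\label{thm:B}
There is a conjugate linear bijection $\eta\mapsto T_\eta$ from $\cV_\pi$ onto $\Hom_G(\cH_\pi,L^2(G/N,\omega))$ such that
$$ T_\eta v(x)=\Psi_\eta(x^{-1})^*v\qquad(v\in\cV_\pi,\ x\in G). $$
\end{thmalph}

The same function gives the integral kernel of $T_\eta^*$ and the associated Whittaker vector (see Remark~\ref{rem:Whittaker}).

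\subsection*{Relation to other work}

Generalized Whittaker models of highest weight modules were studied by Hashizume \cite{Has82} and Yamashita \cite{Yam88}. According to the account in \cite{FOO22}, Yamashita obtained the $L^2$-embeddings for tube type groups by solving differential equations for highest weight vectors, and also considered non-tube type groups. In the tube type case, Wallach \cite{Wal03} counted the Whittaker vectors and \cite{FOO22} gives formulas for them. One can also approach such multiplicities through Anh's reciprocity theorem \cite{Anh71} and the Fourier--Laplace description of $\cH_\pi$ by Rossi and Vergne \cite{RV73}. None of these results is used here.

The closest work is \cite{FOO24}, from which we take the plan of classifying equivariant kernels and then proving that they are square integrable. Both steps become simpler.
\begin{itemize}
\item In \cite{FOO24} the kernels are built from an inclusion $G\subseteq P^+K_\C N_\C$, with non-unique factors, and an extension of $\omega$ to $N_\C$ by unbounded operators. Here they are found by noting that a certain function is both holomorphic and antiholomorphic (Proposition~\ref{prop:solutions}).
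\item In \cite{FOO24} convergence is proved by computing the kernels on a maximal split torus through $\SU(1,1)$-reduction, integrating in polar coordinates on the Levi factor, and matching the exponents with Harish-Chandra's inequalities. All of this is replaced by the doubling inequality \eqref{eq:doubling}.
\end{itemize}
We also need no model of $\cH_\pi$. The structural input is the classical realization of $G/K$ as a Siegel domain \cite{KW65}, a purely geometric statement recalled in Theorem~\ref{thm:KW}.

Some auxiliary ideas are well known. Lemma~\ref{lem:extension} is a version of Kobayashi's uniqueness argument for invariant kernels \cite{Kob68}, and the matrix coefficient formula in it goes back to Harish-Chandra \cite{HC56}. Realizations of representations of $N$ in scalar-valued holomorphic functions on a Siegel domain are studied, using coherent states, by Arashi \cite{Ara22}. Differential operators similar to \eqref{eq:Feta} relate vector-valued and scalar-valued Jacobi forms \cite{IK11}.

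\subsection*{Structure of the paper}

Section~\ref{sec:domains} fixes the notation for the two realizations of $G/K$. Section~\ref{sec:HDS} contains the dilation argument, and Section~\ref{sec:Fock} determines the $N$-equivariant holomorphic functions. They are combined in Section~\ref{sec:Whittaker} to prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Bounded domains and Siegel domains}\label{sec:domains}

The material of this section is classical and can be found in \cite{KW65} and \cite[Chapters II and III]{Sat80}.

\subsection{The Harish-Chandra decomposition}

Write $\fg_\C=\fp^+\oplus\fk_\C\oplus\fp^-$ and $P^\pm=\exp\fp^\pm$ as usual. The set $\Sigma=P^+K_\C P^-$ is open in $G_\C$ and contains $G$. Each $g\in\Sigma$ factors uniquely and holomorphically as
$$ g=\exp(g\cdot o)\,k_\C(g)\,p^-\qquad\text{with }g\cdot o\in\fp^+,\ k_\C(g)\in K_\C,\ p^-\in P^-. $$
Since $K_\C$ normalizes $P^-$, we have
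\begin{equation}\label{eq:cocycle}
k_\C(bg)=k_\C\big(b\exp(g\cdot o)\big)\,k_\C(g)\qquad\text{whenever }g,bg\in\Sigma.
\end{equation}
If $b\in P^+K_\C$, the first factor on the right is $k_\C(b)$, and $(bg)\cdot o$ is the image of $g\cdot o$ under the affine map $Z\mapsto b\cdot o+\Ad(k_\C(b))Z$.

The map $gK\mapsto g\cdot o$ identifies $G/K$ with a bounded domain $\cD\subseteq\fp^+$ containing $0$. The center of $K$ acts on $\cD$ by the rotations $Z\mapsto e^{it}Z$, $t\in\R$.

\subsection{The Cayley transform}

Under the one-dimensional group $A$, the Lie algebra of $N$ splits into weight spaces $\fn=\fn_1\oplus\nh$, where $\fn_1$ is the center, and $\nh=0$ for tube type groups. Put $n_{x,w}=\exp(x+w)$ for $x\in\fn_1$ and $w\in\nh$.

\begin{theorem}[Kor\'anyi--Wolf \cite{KW65}]\label{thm:KW}
There exist an element $c\in G_\C$, a complex structure on $\nh$, an identification $\fp^+=\fn_{1,\C}\oplus\nh$, a symmetric cone $\Omega\subseteq\fn_1$ and a Hermitian map $Q:\nh\times\nh\to\fn_{1,\C}$, linear in the first variable and with $Q(u,u)\in\overline\Omega\setminus\{0\}$ for $u\neq0$, such that:
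\begin{enumerate}
\item $cG\subseteq\Sigma$ and $c^{-1}\in\Sigma$, and $Z(g):=(cg)\cdot o$ induces a biholomorphic map of $G/K$ onto
$$ \cS=\{(z,u)\in\fn_{1,\C}\oplus\nh:\im z-Q(u,u)\in\Omega\}. $$
\item $cANc^{-1}\subseteq P^+K_\C$. If $Z\mapsto p.Z$ denotes the affine map attached to $cpc^{-1}$, and $A=\{a_t:t\in\R\}$ is suitably parametrized, then
\begin{equation}\label{eq:affine}
n_{x,w}.(z,u)=\big(z+x+2iQ(u,w)+iQ(w,w),\,u+w\big),\qquad a_t.(z,u)=(e^{2t}z,e^tu).
\end{equation}
\end{enumerate}
\end{theorem}

The condition $c^{-1}\in\Sigma$ is not always recorded, but it is immediate. For a suitable $P$ in its conjugacy class the Cayley element $c$ lies in $\exp(\fp^+\oplus\fp^-)$. The complexified Cartan involution $\theta$ then gives $c^{-1}=\theta(c)\in\theta(\Sigma)=\Sigma$. For the other conjugates $k^{-1}Pk$, $k\in K$, one replaces $c$ by $ck$.

We fix norms on $\fn_1$ and $\nh$ and put $|(z,u)|=|\re z|+|\im z|+|u|$.

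\section{The holomorphic discrete series}\label{sec:HDS}

A \emph{holomorphic discrete series representation} is an irreducible unitary representation $(U_\pi,\cH_\pi)$ of $G$ whose matrix coefficients lie in $L^2(G)$ and for which the space $\cV_\pi$ of smooth vectors annihilated by $\fp^+$ is non-zero. This highest weight space carries an irreducible representation $\pi$ of $K$, the lowest $K$-type. We extend $\pi$ holomorphically to $K_\C$ and set
$$ j(g)=\pi(k_\C(g))^{-1}\quad(g\in\Sigma),\qquad\qquad\tau(p)=\pi(k_\C(cpc^{-1}))\quad(p\in AN). $$
By \eqref{eq:cocycle} and Theorem~\ref{thm:KW}, $\tau$ is a representation of $AN$ on $\cV_\pi$, and
\begin{equation}\label{eq:AN}
Z(pg)=p.Z(g),\qquad j(cpg)=j(cg)\,\tau(p)^{-1}\qquad(p\in AN,\ g\in G).
\end{equation}
Throughout, $\Hom$ refers to continuous linear maps, and operators carry the operator norm.

\subsection{Holomorphic sections}

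Let $\cE$ be a Hilbert space. A smooth map $\Phi:G\to\Hom(\cE,\cV_\pi)$ is called a \emph{holomorphic section} if
$$ \Phi(gk)=\pi(k)^{-1}\Phi(g)\quad(k\in K)\qquad\text{and}\qquad R_X\Phi=0\quad(X\in\fp^-), $$
where $R$ is the right derivative, extended complex linearly to $\fg_\C$. For $\cE=\C$ these are $\cV_\pi$-valued functions. As $j$ is holomorphic and right $P^-$-invariant, $g\mapsto j(g)$ and $g\mapsto j(cg)$ are holomorphic sections with invertible values. Dividing by them, we see that the holomorphic sections are exactly the functions of either of the forms
\begin{equation}\label{eq:triv}
\Phi(g)=j(g)F_\cD(g\cdot o),\qquad\qquad\Phi(g)=j(cg)F_\cS(Z(g)),
\end{equation}
with $F_\cD$ holomorphic on $\cD$, respectively $F_\cS$ holomorphic on $\cS$. In particular, a uniform limit of holomorphic sections is a holomorphic section.

\begin{lemma}\label{lem:extension}
\begin{enumerate}
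\item $\ip{U_\pi(g)^{-1}v}{v'}=\ip{j(g)v}{v'}$ for $g\in G$ and $v,v'\in\cV_\pi$. In particular, $\int_G\|j(g)\|^2\,dg<\infty$.
\item Let $(\lambda,\cK)$ be a unitary representation of $G$ and $B\in\Hom_K(\cV_\pi,\cK)$. If $\Phi_B(g)=B^*\lambda(g)^{-1}B$ is a holomorphic section, then $B$ extends uniquely to an element of $\Hom_G(\cH_\pi,\cK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B$ as in (2), write $\Phi_B(g)=j(g)F(g\cdot o)$. The identity $\Phi_B(kg)=\Phi_B(g)\pi(k)^{-1}$ says that $F(\Ad(k)Z)=\pi(k)F(Z)\pi(k)^{-1}$ for $k\in K$. Taking $k$ central gives $F(e^{it}Z)=F(Z)$, so the holomorphic function $F$ is constant. Its value $B^*B$ is a scalar by Schur's Lemma. Hence $\Phi_B=\|B\|^2j$ on $G$.

This applies to the inclusion $\iota:\cV_\pi\to\cH_\pi$, because $R_X\Phi_\iota(g)=(U_\pi(g)\,dU_\pi(\overline X)\iota)^*\iota=0$ for $X\in\fp^-$. This proves (1). For general $B$ we conclude that
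$$ \ip{\lambda(g)Bv}{\lambda(g')Bv'}=\|B\|^2\,\ip{U_\pi(g)v}{U_\pi(g')v'}\qquad(g,g'\in G,\ v,v'\in\cV_\pi). $$
The vectors $U_\pi(g)v$ span a dense subspace of $\cH_\pi$, so $U_\pi(g)v\mapsto\lambda(g)Bv$ defines the unique bounded equivariant extension.
\end{proof}

\subsection{The dilation argument}

The next statement is the only place where the square integrability of $U_\pi$ is used.

\begin{proposition}\label{prop:growth}
For every $\varepsilon>0$ we have $\displaystyle\int_Ge^{-\varepsilon|Z(g)|}\,\|j(cg)\|^2\,dg<\infty$.
\end{proposition}

\begin{proof}
For $r>0$ let
$$ I(r)=\int_{\{g\in G\,:\,|Z(g)|\leq r\}}\|j(cg)\|^2\,dg. $$
Applying \eqref{eq:cocycle} to $g=c^{-1}(cg)$ gives
$$ j(cg)=j(g)\,j\big(c^{-1}\exp Z(g)\big)^{-1}. $$
Since $c^{-1}$ lies in the open set $\Sigma$, the function $Z\mapsto j(c^{-1}\exp Z)^{-1}$ is defined and bounded on some ball $|Z|\leq r_0$. Thus $I(r_0)<\infty$ by Lemma~\ref{lem:extension}\,(1).

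Now let $a=a_{\log2}$, so that $|a.Z|\geq2|Z|$ by \eqref{eq:affine}. Substituting $ag$ for $g$ and using \eqref{eq:AN}, we obtain
\begin{equation}\label{eq:doubling}
I(2r)=\int_{\{|a.Z(g)|\leq2r\}}\|j(cg)\tau(a)^{-1}\|^2\,dg\leq C\,I(r),\qquad C=\|\tau(a)^{-1}\|^2.
\end{equation}
The integral in question is therefore at most $I(r_0)\big(1+\sum_{m\geq0}C^{m+1}e^{-\varepsilon2^mr_0}\big)<\infty$.
\end{proof}

\section{Fock space representations}\label{sec:Fock}

\subsection{The Fock model}

Extend $\xi$ complex linearly to $\fn_{1,\C}$. Then $\ip uw=2\xi(Q(u,w))$ is an inner product on $\nh$. Let $\cF$ be the space of entire functions on $\nh$ which are square integrable for the probability measure proportional to $e^{-\ip uu}du$. For tube type groups this means $\cF=\C$. By the Stone--von Neumann Theorem we may take
\begin{equation}\label{eq:Fock}
\omega(n_{x,w})\zeta(u)=e^{-i\xi(x)}\,e^{\ip uw-\frac12\ip ww}\,\zeta(u-w)\qquad(\zeta\in\cF).
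\end{equation}
By \eqref{eq:affine}, this is the natural action $f\mapsto f(n^{-1}.\,\cdot\,)$ of $N$ on the functions $f(z,u)=e^{i\xi(z)}\zeta(u)$ on $\cS$. The coherent states $e_w(u)=e^{\ip uw}$ satisfy $\zeta(w)=\ip\zeta{e_w}$. They span a dense subspace of $\cF$ and depend antiholomorphically on $w$.

\begin{remark}
In \cite[Section~4]{FOO24} the central character is written as $e^{2i\kappa(x,\theta E)}$, where $E\in\Omega$ and $\kappa$ is a multiple of the Killing form. This is the case $\xi=-2\kappa(\,\cdot\,,\theta E)$. The multiple has to be taken positive, so that $\kappa(E,\theta E)<0$. This sign gives the decay used in the convergence proof of \cite{FOO24}, and it agrees with the convention in \cite{FOO22}.
\end{remark}

\subsection{Equivariant holomorphic functions}

We first describe $\tau$ on $N$.

\begin{lemma}\label{lem:tau}
The operator $\tau_w=\tau(n_{x,w})$ is independent of $x$, is a polynomial in $\overline w$, and satisfies $\tau_{w+w'}=\tau_w\tau_{w'}$.
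\end{lemma}

\begin{proof}
The linear part of $Z\mapsto n.Z$ is $\Ad(k_\C(cnc^{-1}))$. By \eqref{eq:affine}, the differential of the homomorphism $n\mapsto k_\C(cnc^{-1})$ therefore sends $x+w$ to an element $Y\in\fk_\C$ with $[Y,(z,u)]=(2iQ(u,w),0)$. Since $\fk_\C$ acts faithfully on $\fp^+$, the element $Y=Y_w$ is independent of $x$ and conjugate linear in $w$, and the $Y_w$ commute. Finally, $\tau_w=\exp d\pi(Y_w)$, and $d\pi(Y_w)$ is nilpotent because $\tau(a_t)$ conjugates it to $e^td\pi(Y_w)$.
\end{proof}

In orthonormal coordinates on $\nh$, write $\tau_w=\sum_\alpha\overline w^{\,\alpha}C_\alpha$, a finite sum with $C_\alpha\in\End(\cV_\pi)$. For $\eta\in\cV_\pi$ define
\begin{equation}\label{eq:Feta}
F_\eta(z,u)=e^{i\xi(z)}D_\eta(u),\qquad D_\eta(u)\zeta=\sum_\alpha(\partial^\alpha\zeta)(u)\,C_\alpha\eta\qquad(\zeta\in\cF).
\end{equation}
As $u\mapsto\ip{\,\cdot\,}{e_u}$ is holomorphic, so is $D_\eta:\nh\to\Hom(\cF,\cV_\pi)$. It is characterized by
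\begin{equation}\label{eq:coherent}
D_\eta(u)e_w=e^{\ip uw}\tau_w\eta.
\end{equation}
In particular $D_\eta(u)e_0=\eta$, so $\eta\mapsto F_\eta$ is injective.

\begin{proposition}\label{prop:solutions}
The holomorphic functions $F:\cS\to\Hom(\cF,\cV_\pi)$ with
\begin{equation}\label{eq:equiv}
F(n.Z)=\tau(n)F(Z)\,\omega(n)^{-1}\qquad(n\in N,\ Z\in\cS)
\end{equation}
are precisely the functions $F_\eta$, $\eta\in\cV_\pi$.
\end{proposition}

\begin{proof}
For $n=n_{x,0}$, condition \eqref{eq:equiv} says that $e^{-i\xi(z)}F(z,u)$ is independent of $\re z$. For each $u\in\nh$ the variable $z$ ranges over a non-empty connected tube. So the condition means that $F(z,u)=e^{i\xi(z)}D(u)$ with $D$ entire. For $n=n_{0,w}$, condition \eqref{eq:equiv} then becomes
\begin{equation}\label{eq:D}
D(u)\,\omega(n_{0,w})=e^{\ip uw-\frac12\ip ww}\,\tau_wD(u-w).
\end{equation}
Assume that \eqref{eq:D} holds. Applying it to $e_0$ gives
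\begin{equation}\label{eq:vacuum}
D(u)e_w=e^{\ip uw}\,\tau_wD(u-w)e_0.
\end{equation}
At $u=0$ this reads $D(-w)e_0=\tau_{-w}D(0)e_w$. The left side is holomorphic in $w$ and the right side is antiholomorphic, so both equal a constant $\eta\in\cV_\pi$. Comparing \eqref{eq:vacuum} with \eqref{eq:coherent} shows that $D=D_\eta$.

Conversely, let $D=D_\eta$. By \eqref{eq:Fock} we have $\omega(n_{0,w})e_{w'}=e^{-\frac12\ip ww-\ip w{w'}}e_{w+w'}$. Hence both sides of \eqref{eq:D} map $e_{w'}$ to $e^{\ip u{w+w'}-\frac12\ip ww-\ip w{w'}}\tau_{w+w'}\eta$, and \eqref{eq:D} holds.
\end{proof}

\section{Whittaker models}\label{sec:Whittaker}

The space $L^2(G/N,\omega)$ consists of the measurable functions $f:G\to\cF$ with $f(xn)=\omega(n)^{-1}f(x)$ and $\int_{G/N}\|f(x)\|^2\,d(xN)<\infty$. The group $G$ acts on it by $\lambda(g)f(x)=f(g^{-1}x)$. By the Sobolev Lemma, its smooth vectors are smooth functions on which $\fg$ acts by differentiation, and point evaluations are continuous on the space of smooth vectors (see \cite[Section~5]{Pou72}).

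\subsection{The kernels and their square integrability}

By a \emph{Whittaker kernel} we mean a holomorphic section $\Psi:G\to\Hom(\cF,\cV_\pi)$ with $\Psi(ng)=\Psi(g)\omega(n)^{-1}$ for $n\in N$. If we write $\Psi(g)=j(cg)F(Z(g))$ as in \eqref{eq:triv}, then by \eqref{eq:AN} this condition is \eqref{eq:equiv}. So Proposition~\ref{prop:solutions} shows that the Whittaker kernels are exactly the functions
\begin{equation}\label{eq:Psi}
\Psi_\eta(g)=j(cg)\,F_\eta(Z(g))\qquad(\eta\in\cV_\pi).
\end{equation}

\begin{proposition}\label{prop:L2}
For every $\eta\in\cV_\pi$ we have $\int_{N\backslash G}\|\Psi_\eta(g)\|^2\,d(Ng)<\infty$.
\end{proposition}

\begin{proof}
Consider the strip $\cB=\{(z,u)\in\cS:|\re z|\leq1,\ |u|\leq1\}$. By \eqref{eq:affine}, the point $(z,u)=n_{x,w}.(iy,0)$ has $\re z=x$ and $u=w$, and every $Z\in\cS$ is of the form $n_0.(iy,0)$ with $n_0\in N$ and $y\in\Omega$. Thus
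$$ \{n\in N:n.Z\in\cB\}=\{n_{x,w}:|x|\leq1,\ |w|\leq1\}\,n_0^{-1}. $$
The Haar measure of this set does not depend on $Z$, and we normalize it to be $1$. Since $\|\Psi_\eta\|$ is left $N$-invariant, integrating first over $N$ gives
$$ \int_{\{g\in G\,:\,Z(g)\in\cB\}}\|\Psi_\eta(g)\|^2\,dg=\int_{N\backslash G}\|\Psi_\eta(g)\|^2\,d(Ng). $$
Choose $\varepsilon>0$ such that $2\xi(y)\geq\varepsilon|y|$ on $\overline\Omega$. For $Z=(z,u)\in\cB$ we have $\im z\in\Omega$, $|\im z|\geq|Z|-2$ and $|u|\leq1$. Hence
$$ \|F_\eta(Z)\|^2=e^{-2\xi(\im z)}\|D_\eta(u)\|^2\leq\mathrm{const}\cdot e^{-\varepsilon|Z|}\qquad(Z\in\cB), $$
and the claim follows from Proposition~\ref{prop:growth}.
\end{proof}

\subsection{Kernels and intertwining operators}

We can now prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{theorem}\label{thm:main}
For every $\eta\in\cV_\pi$ there is a unique $T_\eta\in\Hom_G(\cH_\pi,L^2(G/N,\omega))$ with
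$$ T_\eta v(x)=\Psi_\eta(x^{-1})^*v\qquad(v\in\cV_\pi,\ x\in G), $$
and $\eta\mapsto T_\eta$ is a conjugate linear bijection of $\cV_\pi$ onto $\Hom_G(\cH_\pi,L^2(G/N,\omega))$. In particular, the multiplicity of $U_\pi$ in the discrete spectrum of $L^2(G/N,\omega)$ is $\dim\cV_\pi$.
\end{theorem}

\begin{proof}
Put $Bv(x)=\Psi_\eta(x^{-1})^*v$. By Proposition~\ref{prop:L2} and the identity $\Psi_\eta(ngk)=\pi(k)^{-1}\Psi_\eta(g)\omega(n)^{-1}$, this defines a $K$-equivariant map $B:\cV_\pi\to L^2(G/N,\omega)$. Its adjoint satisfies
\begin{equation}\label{eq:adjoint}
B^*\lambda(g)^{-1}f=\int_{G/N}\Psi_\eta(x^{-1}g)f(x)\,d(xN)\qquad(f\in L^2(G/N,\omega)).
\end{equation}
If $f$ is continuous with compact support modulo $N$, differentiation under the integral shows that \eqref{eq:adjoint} is a holomorphic section as a function of $g$. Such $f$ are dense and $\|B^*\lambda(g)^{-1}f\|\leq\|B\|\,\|f\|$, so by uniform convergence the same holds for every $f$. Taking $f=Bv$, we see that Lemma~\ref{lem:extension}\,(2) applies, and it yields $T_\eta$. The map $\eta\mapsto T_\eta$ is conjugate linear and injective because $\eta\mapsto\Psi_\eta$ is linear and injective.

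Conversely, let $T\in\Hom_G(\cH_\pi,L^2(G/N,\omega))$. For $v\in\cV_\pi$ the vector $Tv$ is smooth, so $\Psi(g)^*v=Tv(g^{-1})$ defines a smooth map $\Psi:G\to\Hom(\cF,\cV_\pi)$. It satisfies $\Psi(ngk)=\pi(k)^{-1}\Psi(g)\omega(n)^{-1}$, and for $X\in\fp^-$ we have $\overline X\in\fp^+$, whence
$$ (R_X\Psi)(g)^*v=\big(T\,dU_\pi(\overline X)v\big)(g^{-1})=0. $$
So $\Psi$ is a Whittaker kernel, say $\Psi=\Psi_\eta$. Then $T$ and $T_\eta$ agree on $\cV_\pi$, and therefore on $\cH_\pi$.

The last assertion follows because, by Schur's Lemma, the multiplicity equals the dimension of $\Hom_G(\cH_\pi,L^2(G/N,\omega))$.
\end{proof}

\begin{remark}\label{rem:Whittaker}
The other objects described in \cite[Theorem~C]{FOO24} can also be read off from $\Psi_\eta$. If $h\in\cH_\pi$ is identified with the holomorphic section $g\mapsto\iota^*U_\pi(g)^{-1}h$, then $T_\eta^*f$ is the section \eqref{eq:adjoint}. Thus $T_\eta^*$ has the integral kernel $\Psi_\eta(x^{-1}g)$. The Whittaker vector $W_\eta\in\Hom_N(\cH_\pi^\infty,\cF)$ defined by $W_\eta(h)=T_\eta h(e)$ satisfies $W_\eta(U_\pi(g)v)=\Psi_\eta(g)^*v$ for $g\in G$ and $v\in\cV_\pi$.
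\end{remark}

\end{document}
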